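\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}

\newcommand{\mypar}[1]{\refstepcounter{subsection}\paragraph{\thesubsection}\label{#1}}
\newcommand{\myspar}[1]{\refstepcounter{subsubsection}\subparagraph{\thesubsubsection.}{\em #1.}}
\newcommand{\Si}{\mathfrak{Si}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{On the repulsion between the critical points of random matrix characteristic polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sodin proved that, in the local limit of random Hermitian matrices, a cluster of $k$ critical points of the characteristic polynomial is accompanied by a cluster of $k+1$ eigenvalues, outside an event of much smaller probability. We derive this theorem from Chebyshev's inequality and a union bound. The proof works directly with the correlation functions of the sine process, and needs neither an approximation by matrices nor a concentration inequality. It also removes the logarithmic factor from the original estimate.
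\end{abstract}

\section{Introduction}

\mypar{results}
The sine process $\Si\subset\mathbb R$ is the point process with correlation functions
\begin{equation}\label{eq:rho}
\rho_j(y_1,\dots,y_j)=\det\big(K(y_i-y_l)\big)_{i,l=1}^j~,\qquad K(y)=\frac{\sin\pi y}{\pi y}~.
\end{equation}
It is the zero set of the random entire function
\[
\Phi(z)=\lim_{r\to\infty}\prod_{x\in\Si,\ |x|<r}(1-z/x)
\]
introduced in \cite{AW,CNN}. Sodin \cite{Sod} identified the sets
\[
\Si'_a=\{z \mid \Phi'(z)=a\Phi(z)\}\subset\mathbb R~,\qquad a\in\mathbb R~,
\]
as the local limits of the critical points of characteristic polynomials of complex Wigner matrices. Conditionally on the Riemann hypothesis and the multiple correlation conjecture, he showed that $\Si'_0$ plays the same role for the Riemann $\xi$-function.

For a point process $\mathfrak P$, write $\Omega_k(\mathfrak P,\epsilon)$ for the event that $(-\epsilon,\epsilon)$ contains at least $k$ of its points. The probability of $\Omega_k(\Si,\epsilon)$ is of order $\epsilon^{k^2}$ as $\epsilon\to+0$. The main theorem of \cite{Sod} (Theorem~1 there) is the estimate
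\begin{equation}\label{eq:sodin}
\P\big(\Omega_k(\Si'_a,\epsilon)\setminus\Omega_{k+1}(\Si,5\epsilon)\big)\le C_k\Big(\epsilon\log\frac1\epsilon\Big)^{(k+2)^2}~,\qquad k\ge2~,
\end{equation}
which is proved there in the range
\begin{equation}\label{eq:range}
0<\epsilon<\frac1{8\max(|a|,2e)}~.
\end{equation}
Together with interlacing, it shows that $\P(\Omega_k(\Si'_a,\epsilon))$ is of order $\epsilon^{(k+1)^2}$. Thus the critical points repel more strongly than the zeros.

We give a short proof of a stronger statement. Set
\[
\kappa=1+\frac4{k-1}\le5~,\qquad
\mathcal E=\Omega_k(\Si'_a,\epsilon)\setminus\Omega_{k+1}(\Si,\kappa\epsilon)~.
\]

\begin{thm}\label{thm:main}
For every $k\ge2$ there is $C_k\geq1$ such that
\[
\P(\mathcal E)\le C_k\,\epsilon^{(k+2)^2}
\]
for all $a\in\mathbb R$ and $\epsilon>0$ with $8|a|\epsilon\le1$.
\end{thm}

\noindent This contains (\ref{eq:sodin}) in the whole range (\ref{eq:range}). Since probabilities do not exceed one, it also gives
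\[
\P(\mathcal E)\le C_k\big(\max(1,8|a|)\,\epsilon\big)^{(k+2)^2}\qquad\text{for all $a\in\mathbb R$ and $\epsilon>0$.}
\]
Hence (\ref{eq:sodin}) holds for any $a$ on any interval $0<\epsilon\le\epsilon_0<1$, with a constant depending on $k$, $a$ and $\epsilon_0$.\footnote{The introduction of \cite{Sod} states (\ref{eq:sodin}) for $0<\epsilon<1$, but some qualification is necessary. As $a\to\infty$ we have $\Si'_a\to\Si$, so the left-hand side tends to $\P(\Omega_k(\Si,\epsilon)\setminus\Omega_{k+1}(\Si,5\epsilon))$, which is of order $\epsilon^{k^2}$. So outside a range such as (\ref{eq:range}) the constant must depend on $a$. Also, for large $a$ the left-hand side stays away from zero as $\epsilon\to1$, while the right-hand side vanishes.}

In \cite{Sod}, the estimate (\ref{eq:sodin}) is deduced from an inequality involving a second scale $R\epsilon$ (Theorem~$1'$ there). Our proof of Theorem~\ref{thm:main} bypasses this inequality. For completeness we recover it as well, with $40$ in place of the original constant $64$.

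\begin{thm}\label{thm:exp}
If $k\ge2$, $R\ge5$ and {\rm(\ref{eq:range})} holds, then
$\P\big(\mathcal E\setminus\Omega_{k+2}(\Si,R\epsilon)\big)\le2e^{-kR/40}$.
\end{thm}

\mypar{earlier}
We comment on the relation to earlier work. The fact that differentiation makes real zeros more evenly spaced is classical; see Farmer and Rhoades \cite{FR}. The function $\Phi$ and its relatives, now called stochastic zeta functions, have been studied further by Valk\'o and Vir\'ag \cite{VV} and by Najnudel and Nikeghbali \cite{NN1,NN2}. For (\ref{eq:sodin}) itself, we know of no proof other than the original one.

That proof has two parts. The first is deterministic: on $\mathcal E$, the zeros close to the origin contribute a term of order $1/\epsilon$ to $\Phi'/\Phi$, and the other zeros have to compensate for it. We keep this idea. The Proposition in Paragraph~\ref{determ} is a variant of Sodin's argument, and we prove it in full.

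The second part shows that such a compensation is unlikely. In \cite{Sod} it consists of
\begin{itemize}
\item a passage to the Gaussian Unitary Ensemble, which avoids regularising the sums and relies on the convergence theorem of Aizenman and Warzel \cite{AW};
\item a computation of the limiting mean of a linear statistic, which uses that theorem again;
\item an exponential tail bound for linear statistics, obtained from Fredholm determinants.
\end{itemize}
None of these steps appears in our proof of Theorem~\ref{thm:main}. We use instead two elementary consequences of (\ref{eq:rho}), both of a familiar kind. One is a second moment bound; truncations of $\Phi'/\Phi$ are controlled by low moments also in \cite{AW,NN1,NN2}. The other is a crude bound on overcrowding, obtained by polynomial interpolation. Bufetov \cite{Buf} estimated such determinants in a similar way, using divided differences, and Holcomb and Valk\'o \cite{HV} found the asymptotics of the overcrowding probabilities.

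\mypar{idea}
The simplification comes from the following observation. The series $\sum 1/x$ over $\Si$ converges only because of cancellation between its positive and negative terms, and it is this cancellation that seems to call for a concentration inequality. But the series diverges only logarithmically in absolute value, whereas we have to beat $1/\epsilon$. So we may ignore the signs of all the zeros up to the very large distance $L=\epsilon^{-(k+2)^2}$, at a cost of $O(\log\frac1\epsilon)$. For these zeros it suffices that none of them is unusually close to the origin, which is a union bound. The zeros beyond $L$ contribute a term with second moment $O(1/L)$, so Chebyshev's inequality already gives the required probability.

\section{The logarithmic derivative}

\mypar{notation}
Enumerate the points of $\Si$ so that $|x_1|\le|x_2|\le\cdots$. Then $\Omega_j(\Si,r)=\{|x_j|<r\}$. Almost surely the product defining $\Phi$ converges locally uniformly (this is known \cite{AW,CNN}; a proof is recalled in Paragraph~\ref{exist}), and
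\[
W(z)=-\frac{\Phi'(z)}{\Phi(z)}=\lim_{r\to\infty}\sum_{|x_j|<r}\frac1{x_j-z}~,\qquad \Si'_a=W^{-1}(-a)~.
\]
The function $W$ is strictly increasing between its poles. Hence there is a point of $\Si$ between any two points of $\Si'_a$.

For $L>\epsilon$, let
\[
T_L(z)=\lim_{r\to\infty}\sum_{L\le|x_j|<r}\frac1{x_j-z}~,\qquad
F_L=\max\big(T_L(\epsilon),\,-T_L(-\epsilon)\big)~.
\]
As $T_L$ is increasing on $[-\epsilon,\epsilon]$, we have $|T_L|\le F_L$ on this interval. The two random variables in the definition of $F_L$ have the same law, since (\ref{eq:rho}) is invariant under reflection.

\mypar{determ}
The next statement involves no probability.

\begin{prop*}
On $\mathcal E$, for every $L>\epsilon$,
\begin{equation}\label{eq:basic}
\frac{k-1}{4\epsilon}\le|a|+\sum_{j\ge k+2,\ |x_j|<L}\frac1{|x_j|-\epsilon}+F_L~.
\end{equation}
\end{prop*}

\begin{proof}
Let $u<v$ be the smallest and the largest point of $\Si'_a\cap(-\epsilon,\epsilon)$. At least $k-1$ points of $\Si$ lie in $(u,v)$. They are among $x_1,\dots,x_k$, because $|x_{k+1}|\ge\kappa\epsilon$. Thus at most one of $x_1,\dots,x_k$ lies outside $(u,v)$, so these $k$ points are either all smaller than $v$ or all larger than $u$.

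In the first case, consider the identity
\[
-a=W(v)=\sum_{|x_j|<L}\frac1{x_j-v}+T_L(v)~.
\]
The terms with $j\le k$ are negative, and $k-1$ of them are smaller than $-\frac1{2\epsilon}$. The term $j=k+1$, if present, is at most $\frac1{(\kappa-1)\epsilon}=\frac{k-1}{4\epsilon}$. Each later term is at most $\frac1{|x_j|-\epsilon}$, and $T_L(v)\le F_L$. Adding up gives (\ref{eq:basic}). In the second case, the same bounds apply to the terms of $a=-W(u)$.
\end{proof}

\section{Repulsion}

\mypar{main}
All the probabilistic information needed for Theorem~\ref{thm:main} is in the following lemma, which we prove after the theorem.

\begin{lemma*}
{\rm(i)} For $j\ge m\ge1$ and $r>0$,
\[
\P\{|x_j|<r\}\le(2\pi r)^{m(m-1)}\,\frac{(2r)^j}{j!}~.
\]
{\rm(ii)} For $L\ge2$ and $0<\epsilon\le1$, we have $\P\{F_L>1\}\le24/L$.
\end{lemma*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C_k$, we may assume that $\epsilon$ is smaller than a constant depending only on $k$, and in particular that $\epsilon\le1/3$. Put
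\[
m=k+2\geq4~,\qquad L=\epsilon^{-m^2}~,\qquad r_j=\min\big(8\epsilon j^2,\ j/6\big)~,
\]
and consider the event
\[
\mathcal G=\big\{F_L\le1\ \text{ and }\ |x_j|\ge r_j\text{ for all }j\ge m\big\}~.
\]
For $j\ge m$ we have $(2r_j)^{j-m}/j!\le(j/3)^j/j!\le(e/3)^j$. By the Lemma and the union bound,
\[
\P(\mathcal G^c)\le\frac{24}L+\sum_{j\ge m}(2\pi r_j)^{m^2}\Big(\frac e3\Big)^j
\le\epsilon^{m^2}\Big[24+\sum_{j\ge m}(16\pi j^2)^{m^2}\Big(\frac e3\Big)^j\Big]~.
\]
The series converges, so it remains to check that $\mathcal G$ and $\mathcal E$ are disjoint.

On $\mathcal G$ we have $|x_j|\ge r_j\ge2\epsilon$ for $j\ge m$, whence $1/(|x_j|-\epsilon)\le2/r_j$. If $r_j=j/6$, then $|x_j|<L$ is possible only for $j<6L$. Therefore
\[
\sum_{j\ge m,\ |x_j|<L}\frac1{|x_j|-\epsilon}
\le\sum_{j\ge4}\frac1{4\epsilon j^2}+\sum_{4\le j<6L}\frac{12}j
\le\frac1{12\epsilon}+12\log(6L)~.
\]
Since $|a|\le\frac1{8\epsilon}$, the right-hand side of (\ref{eq:basic}) is at most
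\[
\frac5{24\epsilon}+12m^2\log\frac1\epsilon+12\log6+1~.
\]
For small $\epsilon$ this is less than $\frac1{4\epsilon}$. So (\ref{eq:basic}) fails on $\mathcal G$, and $\mathcal E\subset\mathcal G^c$.
\end{proof}

\begin{proof}[Proof of the Lemma]
(i) The function $\rho_j(y_1,\dots,y_j)$ is the Gram determinant of the unit vectors $e_{y_l}(t)=e^{2\pi iy_lt}$ in $L^2(-\frac12,\frac12)$. Thus $\rho_j=\prod_{l\le j}d_l^2$, where $d_l\le1$ is the distance from $e_{y_l}$ to the span of $e_{y_1},\dots,e_{y_{l-1}}$.

Let $y_1,\dots,y_j\in(-r,r)$ be distinct. For $l\geq2$, interpolate $y\mapsto e_y(t)$ at the nodes $y_1,\dots,y_{l-1}$, and evaluate the Lagrange polynomial at $y_l$. As a function of $t$, the result lies in the span above. Since $|\partial_y^{\,l-1}e_y(t)|\le\pi^{l-1}$, the usual bound on the interpolation error gives
\[
d_l\le\frac{\pi^{l-1}}{(l-1)!}\prod_{i<l}|y_l-y_i|\le(2\pi r)^{l-1}~.
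\]
Using this for $2\le l\le m$, and $d_l\le1$ otherwise, we get $\rho_j\le(2\pi r)^{m(m-1)}$ on $(-r,r)^j$. Finally, $\P\{|x_j|<r\}$ is at most the expected number of $j$-element subsets of $\Si\cap(-r,r)$, which equals $\frac1{j!}\int_{(-r,r)^j}\rho_j$.

(ii) For bounded real $f$ of compact support, (\ref{eq:rho}) gives
\begin{equation}\label{eq:second}
\E\Big(\sum_jf(x_j)\Big)^2=\int f^2+\Big(\int f\Big)^2-\iint f(x)f(y)K(x-y)^2\,dx\,dy\le\int f^2+\Big(\int f\Big)^2~,
\end{equation}
because $K^2$ is the Fourier transform of the non-negative function $(1-|t|)_+$. The function $f(x)=\mathbf 1_{\{L\le|x|<r\}}/(x-\epsilon)$ satisfies
\begin{equation}\label{eq:f}
0\le\int f\le\log\frac{L+\epsilon}{L-\epsilon}\le\frac{2\epsilon}{L-\epsilon}~,\qquad\int f^2\le\frac2{L-\epsilon}~.
\end{equation}
Letting $r\to\infty$, we obtain from Fatou's lemma that $\E\,T_L(\epsilon)^2\le4/L+16/L^2\le12/L$. Now apply Chebyshev's inequality to $T_L(\epsilon)$ and to $-T_L(-\epsilon)$.
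\end{proof}

\mypar{exp}
The proof of Theorem~\ref{thm:main} is complete. Theorem~\ref{thm:exp} asks for an exponential bound, and for it we follow the exponential moment method of \cite{Sod}, applied directly to $\Si$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $L=R\epsilon$. On $\mathcal E\setminus\Omega_{k+2}(\Si,L)$ the sum in (\ref{eq:basic}) is empty, so $F_L\ge\frac{k-1}{4\epsilon}-|a|\ge\frac{k-1}{8\epsilon}$.

Let $f$ be as in (\ref{eq:f}), let $\tau=L-\epsilon$, and let $g=e^{\tau f}-1$. Denote by $K$ also the orthogonal projection in $L^2(\mathbb R)$ with kernel $K(x-y)$. The operator $KgK$ is self-adjoint and of trace class, its eigenvalues are at least $-1$, and its trace is $\int g$. The standard formula $\E\prod_j(1+g(x_j))=\det(1+KgK)$, see \cite{Sosh}, and the inequality $1+s\le e^s$ therefore give
\[
\E\exp\Big(\tau\sum_jf(x_j)\Big)\le\exp\int g\le\exp\Big(\tau\int f+\tau^2\int f^2\Big)\le e^{2L}~.
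\]
Here we used $|\tau f|\le1$ in the second inequality and (\ref{eq:f}) in the third. By Fatou's lemma, $\E e^{\tau T_L(\epsilon)}\le e^{2L}$. By Markov's inequality and symmetry,
\[
\P\Big\{F_L\ge\frac{k-1}{8\epsilon}\Big\}\le2\exp\Big(2R\epsilon-\frac{(k-1)(R-1)}8\Big)~.
\]
Our assumptions imply $(k-1)(R-1)/8\ge kR/20$ and $2R\epsilon\le kR/40$.
\end{proof}

\mypar{remarks}
We end with three comments.

\myspar{A larger exponent}
For the event in (\ref{eq:sodin}), with its factor $5$, the same proof gives
\[
\P\big(\Omega_k(\Si'_a,\epsilon)\setminus\Omega_{k+1}(\Si,5\epsilon)\big)\le C_k\,\epsilon^{(3k-2)^2}~,\qquad 8|a|\epsilon\le1~,
\]
which improves the exponent for $k\ge3$. Indeed, put $m=3k-2\geq4$. In the proof of the Proposition, each of the $2k-3$ terms with $k+1\le j<m$ is now at most $\frac1{4\epsilon}$. Hence (\ref{eq:basic}) holds with $\frac1{4\epsilon}$ on the left and with the sum taken over $j\ge m$. This is all that the proof of Theorem~\ref{thm:main} uses.

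\myspar{Existence of $\Phi$}\label{exist}
The convergence quoted in Paragraph~\ref{notation} also follows from (\ref{eq:second}). Over the block $n^2\le|x_j|<(n+1)^2$, the sum of $1/x_j$ has $L^2$ norm $O(n^{-3/2})$, and the sum of $1/|x_j|$ has second moment $O(n^{-2})$. Both bounds are summable in $n$. Almost surely, therefore, the first sums form a convergent series and the second ones tend to zero, so $\sum_{|x_j|<r}1/x_j$ converges as $r\to\infty$. Also $\sum x_j^{-2}<\infty$ almost surely, as $\rho_1=1$. These two facts give the locally uniform convergence of the product and of its logarithmic derivative.

\myspar{Other point processes}
In the proof of Theorem~\ref{thm:main}, the law of $\Si$ enters only through the Lemma, and part (ii) could be replaced by any bound decaying as a power of $L$. In particular, the points far from the origin need not be strongly concentrated. We have not considered the counterpart of (\ref{eq:sodin}) for the $\xi$-function \cite[Theorem~2]{Sod}, which requires number-theoretic input.

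\end{document}
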